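\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Darcy's Law for Measurable Data]{Darcy's Law at the Free Boundary of Incompressible Tumour Growth with Drift and Measurable Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

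\begin{abstract}
We prove that every bounded weak solution of the incompressible tumour growth model solves the associated geometric free boundary problem. The drift is any Lipschitz field, the source is any bounded function, and the density is merely measurable. We show that the advancing front is rectifiable, and that the singular part of the Laplacian of the pressure is surface measure on this front weighted by the slope of the pressure. At almost every point of the front the solution blows up to a single planar wave, whose speed is given by Darcy's law. No monotonicity, continuity or bounded variation is assumed.
\end{abstract}

\maketitle

\section{Introduction}
A growing tissue can be described by a density or by a moving domain. The incompressible limit is meant to lead from the first description to the second. One starts from
\begin{equation}\label{eq:pme}
 \partial_t n_\gamma-\dv(n_\gamma\nabla p_\gamma)-\dv(n_\gamma\nabla\Phi)=n_\gamma G(p_\gamma),\qquad p_\gamma=n_\gamma^\gamma,
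\end{equation}
and lets $\gamma\to\infty$. David and Schmidtchen \cite{DS} showed that the limit is the unique solution of
\begin{equation}\label{eq:limit}
 \partial_t n+\dv(nb)=\Delta p+f,\qquad 0\le n\le1,\quad p\ge0,\quad p(1-n)=0,
\end{equation}
with $b=-\nabla\Phi$ and $f=nG(p)$, and that it satisfies the complementarity relation $p(\Delta p+f-\dv b)=0$.

This relation is only half of a free boundary problem. The other half is the law of motion of the boundary,
\begin{equation}\label{eq:law}
 (1-n^E)(V-b\cdot\nu)=|\nabla p|.
\end{equation}
Here $\nu$ is the outer normal, $V$ is the normal velocity, and $n^E$ is the density just ahead of the front. For a weak solution of \eqref{eq:limit} none of these quantities is known to exist. The purpose of this paper is to show that they do, and that \eqref{eq:law} holds.

\subsection{Historical Notes -- The Velocity Law}
Perthame, Quir\'os and V\'azquez \cite{PQV} proposed \eqref{eq:law} for $b=0$ and left its proof open. For non-negative growth and a continuous external density, Kim and Po\v z\'ar \cite{KP} proved it in the viscosity sense. Mellet, Perthame and Quir\'os \cite{MPQ} related the same model to an obstacle problem. Under regularity assumptions on the data they obtained regularity of the boundary and a measure-theoretic form of the law. The viscosity approach was extended to drifts in \cite{AKY,KPW}, under a sign condition which makes the density increase along streamlines.

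\subsection{Contemporary Advances -- Drifts, Sign Changes and Rough Data}
The weak theory now reaches much further than the geometric one. It covers general drifts \cite{DS,Ig1,Ig2}, nutrients \cite{DP}, crowd motion \cite{MRS}, and several cell types \cite{LX,Da}. In the last case the source in the equation for the total density is in general only bounded.

The work closest to ours is that of Guillen, Kim and Mellet \cite{GKM}. For $b=0$, data of bounded variation and a source of either sign, they prove that
\begin{equation}\label{eq:mu}
 \mu_t:=\Delta p(\cdot,t)+(f-\dv b)\ind_{\{p(\cdot,t)>0\}}
\end{equation}
is a non-negative measure. For continuous growth rates they also obtain \eqref{eq:law} in the sense of comparison with barriers. They observe that, formally, $\mu_t$ is $|\nabla p|$ times surface measure, and that making this rigorous would require a regularity theory.

The available regularity theory needs more structure. For patches driven by a regular positive source, see \cite{JKT,CJK} and the detailed space-time analysis of Collins, Kim and Munoz \cite{CKM}, who note that the sign-changing case remains largely open. With a drift, the results of \cite{KZ,Zh} concern free boundaries which are already close to graphs, and the measure bounds of \cite{TZ} hold under structural assumptions on the data.

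\subsection{Our Contribution}
We make the formal picture of \cite{GKM} rigorous for all bounded weak solutions of \eqref{eq:limit}. There are three difficulties.
\begin{itemize}
\item The time integral of the pressure, which is the classical tool \cite{EJ,MPQ}, does not solve an obstacle problem. Shear and decongestion both leave memory terms. We integrate along the flow of $b$ and control these terms, summed over all scales, by a Marcinkiewicz integral.
\item The obstacle problem itself behaves badly for rough data. Blank \cite{Bl} showed that the free boundary can fail to have a tangent even for a continuous right-hand side. Like him, we compare with constant-coefficient problems. We measure the error in $H^{-1}$, where it is square summable over scales at almost every point for \emph{any} bounded datum. A theorem of David and Toro \cite{DT} then gives rectifiability.
\item Rectifiability does not prevent $\mu_t$ from being singular with respect to surface measure, as examples for harmonic measure show \cite{Wu}. This would correspond to infinite speed. We exclude it by adapting a maximum principle argument of Wu \cite{Wu} and of Akman, Azzam and Mourgoglou \cite{AAM}.
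\end{itemize}

\subsection{Problem Setting and Main Results}
Let $d\ge2$, let $U\subset\R^d$ be open, and set $Q=U\times(0,T)$. We assume
\begin{gather}
 b\in L^\infty(0,T;W^{1,\infty}(\R^d;\R^d)),\tag{A-$b$}\label{A1}\\
 f\in L^\infty(Q),\tag{A-$f$}\label{A2}\\
 p\in L^2_{\rm loc}(0,T;H^1_{\rm loc}(U)),\quad\text{and $(n,p)$ solves \eqref{eq:limit} in }\mathcal D'(Q).\tag{A-$n,p$}\label{A3}
\end{gather}
The constraints in \eqref{eq:limit} hold almost everywhere. No initial or boundary condition is imposed. We write $s_\pm=\max(\pm s,0)$. A set is \emph{countably $k$-rectifiable} if it is covered by countably many Lipschitz images of subsets of $\R^k$. We will see that $\Delta p(\cdot,t)\ge-C$ for a.e.\ $t$. Pointwise values of $p(\cdot,t)$ refer to its upper semicontinuous representative, the limit of its averages over balls.

\begin{theorem}[Darcy's law]\label{thm:main}
Assume \eqref{A1}, \eqref{A2} and \eqref{A3}. There is a countably $d$-rectifiable Borel set $\Gamma\subset Q$, with countably $(d-1)$-rectifiable time slices $\Gamma_t$, which has the following properties.
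\begin{enumerate}[(i)]
\item For every $(x,t)\in\Gamma$ there are a unit vector $\nu$ and numbers $V\in\R$, $q>0$, $n^E\in[0,1)$ such that, as $r\to0$,
\begin{align}
 r^{-1}p(x+r\xi,t)&\to q\,(\xi\cdot\nu)_- &&\text{in }H^1_{\rm loc}(\R^d),\label{eq:bup}\\
 n(x+r\xi,t+rs)&\to\ind_{\{\xi\cdot\nu<Vs\}}+n^E\ind_{\{\xi\cdot\nu>Vs\}} &&\text{in }L^1_{\rm loc}(\R^{d+1}).\label{eq:bun}
\end{align}
They satisfy
\begin{equation}\label{eq:darcy}
 V=b(x,t)\cdot\nu+\frac{q}{1-n^E}.
\end{equation}
\item For a.e.\ $t$,
\begin{equation}\label{eq:rep}
 \Delta p+(f-\dv b)\ind_{\{p>0\}}=q\,\Hd\res\Gamma_t\qquad\text{in }\mathcal D'(U).
\end{equation}
\item For a.e.\ $t$ and $\Hd$-a.e.\ $x\in\{p(\cdot,t)=0\}\setminus\Gamma_t$, we have $\sup_{B_r(x)}p(\cdot,t)=o(r)$.
\end{enumerate}
\end{theorem}

Thus, for a.e.\ time, the pressure has a slope at $\Hd$-almost every point of its zero set. Wherever this slope is not zero, the front has a normal and a finite speed, given by \eqref{eq:law}. The second result says that this is the only way in which the pressure acts on the unsaturated tissue.

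\begin{theorem}[Evolution of the density]\label{thm:density}
Under the same assumptions,
\begin{equation}\label{eq:dens}
 \partial_tn+\dv(nb)=f\ind_{\{p=0\}}+(\dv b)\ind_{\{p>0\}}+(1-n^E)(V-b\cdot\nu)\,\Hd\res\Gamma_t\,dt
\end{equation}
in $\mathcal D'(Q)$. Along almost every trajectory of $b$ in $Q$, the density has locally bounded variation, with derivative
\[
 (f-n\dv b)\ind_{\{p=0\}}\,dt+\sum_j(1-n^E)\,\delta_{t_j},
\]
where the $t_j$ are the times at which the trajectory meets $\Gamma$. Moreover, $f=\dv b$ a.e.\ on $\{n=1,\ p=0\}$.
\end{theorem}

We do not claim that the front is smooth, or that the whole topological boundary of $\{p>0\}$ is rectifiable. Both statements are false under our assumptions, see Remark~\ref{rem:sharp}.

Section~\ref{sec:apriori} describes the solution along trajectories. Section~\ref{sec:flat} proves that the front is flat, with square summable errors. Section~\ref{sec:rect} identifies $\mu_t$ at a fixed time, and Section~\ref{sec:vel} completes the proofs. Section~\ref{sec:patch} returns to the tumour model.

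\section{A Priori Estimates}\label{sec:apriori}
A \emph{box} is a set $\{(X_t(y),t_1+t):y\in B,\ 0<t<\delta\}$ with compact closure in $Q$, where $B$ is a ball, $\delta\le1$, and $X$ is the flow of $b$ started at time $t_1$. When working in a box we translate $t_1$ to $0$, so that $X_0=\mathrm{id}$. In this section $C$ depends only on $d$ and the norms in \eqref{A1} and \eqref{A2}.

The maps $X_t$ are uniformly bi-Lipschitz, and $y\mapsto X_\cdot(y)$ is Lipschitz with values in $W^{1,\infty}(0,\delta)\subset H^1(0,\delta)$. We apply Rademacher's theorem for Hilbert-valued maps. For a.e.\ $y$, the maps $X_t$ are differentiable at $y$ uniformly in $t$, and $t\mapsto DX_t(y)$ is $C$-Lipschitz. Set
\begin{gather*}
 J=\det DX,\qquad A=J\,DX^{-1}DX^{-\top},\\
 \zeta=J\,(1-n\circ X),\qquad P=p\circ X,\qquad S=J\,(\dv b-f)\circ X.
\end{gather*}
Since $\partial_tJ=J(\dv b)\circ X$, a change of variables in the weak formulation gives
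\begin{equation}\label{eq:L}
 \partial_t\zeta+\dv(A\nabla P)=S,\qquad \zeta\ge0,\quad P\ge0,\quad \zeta P=0\qquad\text{in }B\times(0,\delta).
\end{equation}
The matrix $A$ is uniformly elliptic and only measurable in $y$. We have $A(0)=I$ and $|\partial_tA|+|S|+\zeta\le C$. By \eqref{eq:L}, we may take $t\mapsto\zeta(t)$ weakly-$*$ continuous on $[0,\delta]$.

We will twice use the following absorption lemma \cite[Lemma 6.1]{Gi}. If $\phi\ge0$ is bounded and $\phi(s)\le\frac12\phi(s')+\Lambda(s'-s)^{-k}$ for $s_0\le s<s'\le s_1$, then $\phi(s_0)\le C_k\Lambda(s_1-s_0)^{-k}$.

\begin{lemma}[Decay at density points]\label{lem:decay}
Let $0\le u\in H^1(B_R)$ satisfy
\begin{equation}\label{eq:cacc}
 \int_{B_r}|\nabla u|^2\le\frac{C}{(r'-r)^2}\int_{B_{r'}}u^2+C\int_{B_{r'}}u,\qquad 0<r<r'\le R.
\end{equation}
Put $a(r)=r^{-2}\fint_{B_r}u$. Then
\begin{equation}\label{eq:grad}
 r^{-2}\fint_{B_{r/2}}|\nabla u|^2+r^{-4}\fint_{B_{r/2}}u^2\le C\big(a(r)+a(r)^2\big).
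\end{equation}
If $\{u>0\}$ has density zero at the centre, then $a(r)\to0$ as $r\to0$.
\end{lemma}
\begin{proof}
Replacing $u$ by $r^{-2}u(r\,\cdot)$, we may take $r=1$. For $s\in[\frac12,1]$ and $\eta\le1$, Nash's inequality gives
\[
 \int_{B_s}u^2\le\eta\int_{B_s}|\nabla u|^2+C\eta^{-d/2}a(1)^2.
\]
Insert this in \eqref{eq:cacc}, with $\eta$ a small multiple of the squared difference of the radii. The absorption lemma yields \eqref{eq:grad}. If $\sigma(r)$ is the fraction of $B_r$ on which $u>0$, then Cauchy--Schwarz gives $a(r/2)\le C\sigma(r)^{1/2}(1+a(r))$. When $\sigma(r)\to0$, this shows first that $a$ is bounded and then that $a(r)\to0$.
\end{proof}

The positivity of $\mu_t$ was proved in \cite{GKM} in their setting. We obtain it from a one-sided difference quotient, in the manner of \cite{MRS}.

\begin{lemma}[The free boundary measure]\label{lem:mu}
For a.e.\ $t$, the distribution $\mu_t$ in \eqref{eq:mu} is a non-negative measure. Its Lebesgue density vanishes a.e.\ on $\{p(\cdot,t)=0\}$.
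\end{lemma}
\begin{proof}
We work in a box. Let $t$ be a Lebesgue point of $s\mapsto(A\nabla P,S)(s)\in L^2(B)$ at which $\zeta(t)P(t)=0$. Let $0\le\chi\in C_c^\infty(B)$ and $\varphi=\chi\min(P(t)/\eps,1)$. Then $\int(\zeta(t)-\zeta(s))\varphi\le0$ for $s<t$. Dividing by $t-s$ and letting $s\uparrow t$ gives $\int S\varphi+A\nabla P\cdot\nabla\varphi\le0$. We drop the non-negative term in which the gradient falls on the truncation, and let $\eps\to0$. The result is
\[
 m_t:=\dv(A\nabla P)-S\ind_{\{P>0\}}\ge0.
\]
The push-forward of $m_t$ by $X_t$ is $\mu_t$.

In particular $\Delta p(\cdot,t)\ge-C$, so $p(\cdot,t)$ satisfies \eqref{eq:cacc}. At a density point of its zero set, we test \eqref{eq:mu} with a cut-off function and use Lemma~\ref{lem:decay}. This gives $\mu_t(B_r)=o(r^d)$.
\end{proof}

We write $\mu=\mu_t\,dt$ and $m=m_t\,dt$, so that
\begin{equation}\label{eq:zeta}
 \partial_t\zeta=S\ind_{\{P=0\}}-m.
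\end{equation}
Next we integrate the pressure along trajectories. Put
\[
 w(t)=\int_0^tP\,ds,\qquad h(t)=\zeta(0)+\int_0^tS\,ds,\qquad M(t)=\int_0^t\partial_sA\,\nabla w\,ds.
\]
Integrating \eqref{eq:L} in time, and integrating by parts, we find for every $t$
\begin{equation}\label{eq:W}
 \dv\big(A(t)\nabla w(t)-M(t)\big)=h(t)-\zeta(t)\qquad\text{in }B.
\end{equation}
From now on
\[
 a(y,r,t)=r^{-2}\fint_{B_r(y)}w(t).
\]
Both $w$ and $a$ are non-decreasing in $t$.

\begin{lemma}[The integrated pressure]\label{lem:w}
For every $t$, the function $w(t)$ satisfies \eqref{eq:cacc} on all balls contained in $B$, and $\zeta(t)=h(t)$ a.e.\ on $\{w(t)=0\}$.
\end{lemma}
\begin{proof}
Testing \eqref{eq:W} with $\chi^2w(t)$ gives
\[
 \int\chi^2|\nabla w(t)|^2\le C\int\big(w(t)^2|\nabla\chi|^2+\chi^2w(t)\big)+C\int_0^t\!\!\int\chi^2|\nabla w(s)|^2\,ds.
\]
The first term on the right is non-decreasing in $t$, so Gronwall's lemma gives \eqref{eq:cacc}. Let $y$ be a density point of $\{w(t)=0\}$ and a Lebesgue point of $h(t)-\zeta(t)$. By Lemma~\ref{lem:decay}, $\fint_{B_r(y)}|\nabla w(s)|^2=o(r^2)$ uniformly for $s\le t$. Testing \eqref{eq:W} with a mollifier centred at $y$ gives $h(y,t)=\zeta(y,t)$.
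\end{proof}

This proof does not use $A(0)=I$. The lemma therefore remains true if the time integrals start from any other time.

\begin{proposition}[Saturation occurs by jumps]\label{prop:jumps}
For a.e.\ $y$, the function $\zeta(y,\cdot)$ has a right-continuous representative of bounded variation. Call $t$ a \emph{saturation time} of $y$ if $\zeta(y,t-)>0=\zeta(y,t)$. Then $m=m^y\,dy$, where
\begin{equation}\label{eq:atoms}
 m^y=\sum_{t\text{ a saturation time of }y}\zeta(y,t-)\,\delta_t.
\end{equation}
The measure $m^y$ vanishes on each open interval on which $P(y,\cdot)=0$ a.e. Finally, $S=0$ a.e.\ on $\{\zeta=P=0\}$.
\end{proposition}
\begin{proof}
By \eqref{eq:zeta}, $\zeta-\int_0^tS\ind_{\{P=0\}}$ is non-increasing in time. This gives the representative, and a disintegration $m=m^y\,dy$ with $m^y\ge0$ and
\[
 \partial_t\zeta(y,\cdot)=S\ind_{\{P=0\}}\,dt-m^y.
\]
For each $t$ this representative agrees a.e.\ with the weakly continuous one.

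Apply Lemma~\ref{lem:w} on all intervals with rational endpoints. For a.e.\ $y$, it shows that $m^y$ vanishes on every open interval on which $P(y,\cdot)=0$ a.e. All jumps of $\zeta(y,\cdot)$ are downward. Hence, if $\zeta(y,t)>0$, then $\zeta(y,\cdot)>0$ near $t$, and so $P(y,\cdot)=0$ a.e.\ near $t$. It follows that $m^y$ is concentrated on $\{\zeta(y,\cdot)=0\}$.

The non-atomic part of the derivative of a $BV$ function vanishes on each level set \cite[Propositions 3.73 and 3.92]{AFP}. So $m^y$ is the sum of the right-hand side of \eqref{eq:atoms} and the non-negative measure $S\ind_{\{\zeta=P=0\}}\,dt$. In particular $0\le S\ind_{\{\zeta=P=0\}}\,dy\le m_t$ for a.e.\ $t$. By the second assertion of Lemma~\ref{lem:mu}, this term vanishes.
\end{proof}

Since $\zeta(t)\le\zeta(s)+C(t-s)$ for $s<t$, and $\zeta(s)P(s)=0$, we also have
\begin{equation}\label{eq:compl}
 0\le\zeta(t)w(t)\le C\int_0^t(t-s)P(s)\,ds=C\int_0^tw(s)\,ds.
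\end{equation}

\subsection*{Reduction to first arrivals}
Fix $\kappa\in(0,\frac12)$ and a box of length $\delta\le\delta_0(\kappa)$. We take $\delta_0$ so small that $X_t$ is $2$-bi-Lipschitz, $\frac12\le J\le2$ and $\delta\|S\|_\infty\le\kappa/2$. One further restriction appears in Lemma~\ref{lem:growth}. Define the arrival time and the set of arrivals by
\[
 \tau(y)=\sup\{t\in[0,\delta]:w(y,t)=0\},\qquad E=\{y\in B:\ \zeta(y,0)\ge2\kappa,\ 0<\tau(y)<\delta\}.
\]
Thus $\{w(t)>0\}=\{\tau<t\}$. If $\tau(y)<\delta$, then $P(y,\cdot)$ is positive on a set of positive measure in every right neighbourhood of $\tau(y)$. Proposition~\ref{prop:jumps} therefore gives, for a.e.\ $y\in B$,
\begin{equation}\label{eq:before}
 \zeta(y,t)=h(y,t)\quad\text{if }t<\tau(y),\qquad \zeta(y,t)\le\|S\|_\infty(t-\tau(y))\quad\text{if }\tau(y)\le t<\delta.
\end{equation}
For $y\in E$ set
\[
 \Psi(y)=\big(X_{\tau(y)}(y),\tau(y)\big),\qquad c(y)=\frac{h(y,\tau(y))}{J(y,\tau(y))}.
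\]
Then $\kappa/2\le c\le1$ a.e.\ on $E$, and
\begin{equation}\label{eq:push}
 \mu\res\Psi(E)=\Psi_\#\big(h(y,\tau(y))\,dy\res E\big).
\end{equation}
Since $\mu=\mu_t\,dt$, it follows that
\begin{equation}\label{eq:null}
 |\{y\in E:\tau(y)\in N\}|=0\qquad\text{whenever }|N|=0.
\end{equation}

Consider all rational $\kappa$ and all boxes with rational $t_1$, rational $\delta\le\delta_0(\kappa)$ and rational $B$. The corresponding sets $\Psi(E)$ contain every saturation event of almost every trajectory. Indeed, just before such an event, $1-n$ is bounded below along the trajectory and the pressure vanishes. If the box starts during this period, the event occurs at time $\tau$, because $m^y$ vanishes on $(0,\tau)$. Hence \emph{$\mu$ is concentrated on countably many sets $\Psi(E)$}.

We now fix one of them. Constants may depend on $\kappa$.

\section{Flatness of the Front}\label{sec:flat}
We discard a null subset of $E$ so that every $y\in E$ is a point of approximate continuity of $\tau$, and a Lebesgue point of $h$, $J$ and $w$, viewed as maps from $B$ into $H^1(0,\delta)$.

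\begin{lemma}[Quadratic growth]\label{lem:growth}
For every $y\in E$ and all sufficiently small $r$, we have $C^{-1}\le a(y,r,\tau(y))\le C$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} Fix $s<\tau(y)$. The set $\{w(s)>0\}$ has density zero at $y$, so $a(y,r,s)\to0$. Let $\varphi_r$ be a radial mollifier, supported in $B_r$ and comparable to $r^{-d}$ on $B_{r/2}$. Put $\ell(r)=(\varphi_r*w(s))(y)$. We can write $\varphi_1-\varphi_{1/8}=\Delta\psi$ with $\psi\in C_c^\infty(B_1)$. Moreover,
\[
 \Delta w=h-\zeta+\dv\big((I-A)\nabla w+M\big),\qquad |I-A|\le C\delta.
\]
Testing with a rescaling of $\psi$ and using \eqref{eq:grad}, we obtain
\[
 |\ell(r)-\ell(r/8)|\le Cr^2+C\delta r^2\big(1+a(y,2r,s)\big)\le C_1r^2+C_1\delta\,\ell(8r).
\]
The constant $C_1$ does not depend on the box. We require $512\,C_1\delta\le1$.

Let $r_k=8^{-k}r_0$, where $B_{r_0}(y)\subset B$, and let $\ell_k=\ell(r_k)$. Suppose that for some $k\ge1$
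\[
 \ell_k\ge4C_1r_k^2\qquad\text{and}\qquad\ell_k\ge4C_1\delta\,\ell_{k-1}.
\]
Then $\ell_{k+1}\ge\ell_k/2$, and both inequalities hold for $k+1$. By induction $\ell_j\ge2^{k-j}\ell_k$ for $j\ge k$, which contradicts $\ell_j=o(r_j^2)$. Hence, for all $k\ge1$,
\[
 \frac{\ell_k}{r_k^2}\le4C_1+\frac12\,\frac{\ell_{k-1}}{r_{k-1}^2},\qquad\text{so that}\qquad\frac{\ell_k}{r_k^2}\le8C_1+2^{-k}\frac{\ell_0}{r_0^2}.
\]
Letting $s\uparrow\tau(y)$ proves the upper bound.

\emph{Lower bound.} By \eqref{eq:before} and Lemma~\ref{lem:w}, for every $t<\delta$,
\begin{equation}\label{eq:coerc}
 h(t)-\zeta(t)\ge\kappa\ind_{\{w(t)>0\}}-|h(t)-h(y,t)|\qquad\text{a.e.\ in }B.
\end{equation}
Let $\eta\in(0,1)$. Take $r$ so small that the last term has average at most $\eta$ on $B_\rho(y)$, for all $\rho\le r$ and all $t$. Suppose that $a(y,r,t)\le\eta$, and put $\phi(s)=r^{-d}|\{w(t)>0\}\cap B_{sr}(y)|$.

The field $A\nabla w(t)-M(t)$ vanishes a.e.\ on $\{w(t)=0\}$. Testing \eqref{eq:W} with a cut-off function, and using \eqref{eq:coerc} and \eqref{eq:grad}, we get
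\[
 \phi(s)\le\frac{C}{s'-s}\,\phi(s')^{1/2}\eta^{1/2}+C\eta,\qquad \tfrac14\le s<s'\le\tfrac12.
\]
Young's inequality and the absorption lemma give $\phi(\frac14)\le C\eta$. For small $\eta$, the function $w(t)$ thus vanishes on half of $B_{r/4}(y)$. The Sobolev--Poincar\'e inequality in $W^{1,1}$, H\"older's inequality and \eqref{eq:grad} then give
\[
 a(y,r/4,t)\le C\phi(\tfrac14)^{\frac1d+\frac12}\eta^{\frac12}\le C\eta^{1+\frac1d}.
\]
Fix $\eta$ so small that this is at most $\eta$. We can then iterate, and find $w(y,t)=0$, that is, $t\le\tau(y)$. So $a(y,r,t)>\eta$ for all $t>\tau(y)$. Let $t\downarrow\tau(y)$.
\end{proof}

Two errors separate \eqref{eq:W} from the classical obstacle problem. Extend $v=(h,J)$ by zero outside $B$, and regard it as a map into $\mathcal X=H^1(0,\delta)^2$. The oscillation of the data is measured by
\[
 \alpha(y,r)=\sup\Big\{\frac1r\Big\|\fint_{B_r(y)}\big(v-(\varphi_r*v)(y)\big)\psi\Big\|_{\mathcal X}:\ \psi\in H^1_0(B_r(y)),\ \fint_{B_r(y)}|\nabla\psi|^2\le1\Big\}.
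\]
The memory is measured by
\[
 \varpi(y,r)=\int_0^{\tau(y)}a(y,r,s)\,ds.
\]
Sums over dyadic radii will always start from a sufficiently small radius.

\begin{lemma}[Summability of the errors]\label{lem:errors}
For a.e.\ $y\in E$, we have $\sum_k\big(\alpha(y,2^{-k})^2+\varpi(y,2^{-k})\big)<\infty$.
\end{lemma}
\begin{proof}
Write $v_r=\varphi_r*v$ and $v-v_r=\dv Y_r$, where $Y_r=\nabla\Delta^{-1}(v-v_r)$. By Poincar\'e's inequality,
\[
 \alpha(y,r)^2\le C\fint_{B_r(y)}\big(r^{-2}\|Y_r\|^2+\|v_r-v_r(y)\|^2\big).
\]
Integrating in $y$ and using Plancherel's theorem, we get
\[
 \int\alpha(y,r)^2\,dy\le C\int\min\big(r|\xi|,(r|\xi|)^{-1}\big)^2\|\hat v(\xi)\|^2\,d\xi.
\]
This is summable over dyadic $r$.

For $\varpi$ we use the Marcinkiewicz integral, cf.\ \cite[Chapter I]{St}. By Lemma~\ref{lem:growth}, it suffices to treat a set $K\subset E$ and a radius $r_0$ such that $B_{6r_0}(y)\subset B$ and $a(y,r,\tau(y))\le C$ for all $y\in K$, $r\le6r_0$. Fix $s$, and put $K_s=K\cap\{\tau>s\}$ and $\varrho=\dist(\cdot,K_s)$. For $y\in K_s$ we have $\int_{B_r(y)}w(s)\le Cr^{d+2}$.

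It follows that $w(s)=0$ a.e.\ on $\overline{K_s}$. It also follows that $\int_Iw(s)\varrho^{-2}\le C|I|$ for each Whitney cube $I$ of $\R^d\setminus\overline{K_s}$ which meets $\{\varrho<r_0\}$. Therefore
\[
 \int_{K_s}\sum_{2^{-k}\le r_0}a(y,2^{-k},s)\,dy\le C\int_{K_s}\int_{B_{r_0}(y)}\frac{w(z,s)}{|z-y|^{d+2}}\,dz\,dy\le C\int_{\{0<\varrho<r_0\}}\frac{w(s)}{\varrho^2}\le C|B|.
\]
Integrating in $s$ shows that $\sum_k\varpi(\cdot,2^{-k})\in L^1(K)$.
\end{proof}

We return to Eulerian coordinates and set $u_t=w(t)\circ X_t^{-1}$. The subscript is a parameter, not a derivative. Equation \eqref{eq:W} becomes
\begin{equation}\label{eq:u}
 \Delta u_t=H-(1-n(t))+\dv N,\qquad H\circ X_t=\frac{h(t)}{J(t)},\quad N\circ X_t=\frac{DX_t\,M(t)}{J(t)}.
\end{equation}

\begin{lemma}[Comparison with the obstacle problem]\label{lem:comp}
For a.e.\ $y\in E$ the following holds at $(x,t)=\Psi(y)$. For each small $r$ there are $c_r>0$ and $v\ge0$ with $\Delta v=c_r\ind_{\{v>0\}}$ in $B_r(x)$ and $v-u_t\in H_0^1(B_r(x))$, such that
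\[
 r^{-2}\fint_{B_r(x)}\big(|\nabla(u_t-v)|^2+|N|^2\big)\le\eta(r)^2.
\]
Here $c_r\to c(y)$, and $\eta$ is square summable along every geometric sequence tending to zero.
\end{lemma}
\begin{proof}
Let $r'$ be the dyadic number in $[4r,8r)$, and let $c_r=(\varphi_{r'}*h)(y,t)/(\varphi_{r'}*J)(y,t)$. Note that $X_t^{-1}(B_r(x))\subset B_{r'/2}(y)$, and that $(H-c_r)\,dx$ corresponds to $(h-c_rJ)\,dy$. Hence, for $\psi\in H^1_0(B_r(x))$,
\[
 \Big|\fint_{B_r(x)}(H-c_r)\psi\Big|\le C_\delta\,r\,\alpha(y,r')\Big(\fint_{B_r(x)}|\nabla\psi|^2\Big)^{1/2}.
\]
By \eqref{eq:grad}, \eqref{eq:compl} and the upper bound in Lemma~\ref{lem:growth},
\[
 \fint_{B_r(x)}\big(|N|^2+(1-n(t))u_t\big)\le Cr^2\varpi(y,r').
\]
Let $v$ minimise $\int\frac12|\nabla v|^2+c_rv$ among non-negative functions with the boundary values of $u_t$. Subtract its equation from \eqref{eq:u} and test with $\psi=u_t-v$. Since
\[
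 \big(1-n(t)-c_r\ind_{\{v=0\}}\big)(u_t-v)\le(1-n(t))u_t,
\]
we obtain
\[
 \int|\nabla\psi|^2\le-\int(H-c_r)\psi+\int N\cdot\nabla\psi+\int(1-n(t))u_t.
\]
So we may take $\eta(r)^2=C_\delta\big(\alpha(y,r')^2+\varpi(y,r')\big)$ and apply Lemma~\ref{lem:errors}.
\end{proof}

We use the following classical facts about non-negative solutions of $\Delta v=\ind_{\{v>0\}}$, see \cite{Ca1,Ca2,KN,PSU}.
\begin{enumerate}[(O1)]
\item Solutions satisfy interior $C^{1,1}$ estimates, and locally uniform limits of solutions are solutions.
\item Global solutions of at most quadratic growth are convex. At a free boundary point where $\{v=0\}$ has positive density, the blow-up is a half-space solution $\frac12(\xi\cdot e)_+^2$ with $|e|=1$.
\item There is $\eps_0(d)>0$ with the following property. If $v$ is $\eps_0$-close in $L^2(B_1)$ to a half-space solution, then in $B_{3/4}$ the set $\{v>0\}$ is the region above a graph whose $C^5$ norm is at most $C(d)$. The $C^1$ norm of the graph tends to zero with the distance to the half-space solution.
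\end{enumerate}

A \emph{profile} is a vector field
\[
 \Pi(\xi)=\lambda(\xi\cdot e-l)_+\,e,\qquad\lambda>0,\quad|e|=1,\quad l\in\R.
\]
Its \emph{plane} is $\{\xi\cdot e=l\}$. It matters that the next estimate is linear in $\eps$.

\begin{lemma}[Linear improvement of flatness]\label{lem:classical}
Let $v$ be as in (O3), with $\eps_0$ small. Suppose that $\|\nabla v-\Pi\|_{L^2(B_1)}\le\eps$ for some profile $\Pi$. If $z\in B_{1/2}$ is a free boundary point with inner normal $e_z$, then
\[
 \big|\nabla v(\xi)-((\xi-z)\cdot e_z)_+e_z\big|\le C(d)\,\eps\,|\xi-z|^2\qquad\text{for }\xi\in B_{1/2}.
\]
\end{lemma}
\begin{proof}
Let $e$ be the direction of $\Pi$, and let $e'\perp e$ be a unit vector. The function $\partial_{e'}v$ is harmonic in $\{v>0\}$, vanishes on the free boundary, and has $L^2$ norm at most $\eps$. By (O3) and boundary Schauder estimates, its $C^2$ norm on $\overline{\{v>0\}}\cap B_{2/3}$ is at most $C\eps$. Since $\Delta v=1$, this gives $|D^3v|\le C\eps$ there.

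As $\nabla v$ vanishes on the free boundary, $D^2v(z)=e_z\otimes e_z$. By Taylor's formula,
\[
 \big|\nabla v(\xi)-((\xi-z)\cdot e_z)e_z\big|\le C\eps|\xi-z|^2\qquad\text{on }\overline{\{v>0\}}\cap B_{3/5}.
\]
In particular $|(\xi-z)\cdot e_z|\le C\eps|\xi-z|^2$ on the free boundary. The same bound then holds between this graph and its tangent plane at $z$. The two estimates together prove the lemma.
\end{proof}

We measure flatness in two ways. With $u_{t,x,r}(\xi)=r^{-2}u_t(x+r\xi)$, set
\begin{align*}
 D_t(x,r)&=\min_{\substack{|e|=1\\ \kappa/2\le\lambda\le1}}\Big\{\big\|u_{t,x,r}-\tfrac\lambda2(\xi\cdot e)_+^2\big\|_{H^1(B_1)}+\big|\big(\{u_{t,x,r}>0\}\triangle\{\xi\cdot e>0\}\big)\cap B_1\big|\Big\},\\
 \beta_t(x,r)&=\inf_{\Pi\text{ a profile}}\ \frac1r\Big(\fint_{B_r(x)}|\nabla u_t-\Pi|^2\Big)^{1/2}.
\end{align*}
Clearly $\beta_t\le CD_t$, and
\begin{equation}\label{eq:mono}
 \beta_t(x',r)\le(R/r)^{1+d/2}\beta_t(x,R)\qquad\text{if }B_r(x')\subset B_R(x).
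\end{equation}

\begin{proposition}[Square summable flatness]\label{prop:flat}
For a.e.\ $y\in E$, the point $(x,t)=\Psi(y)$ satisfies
\begin{equation}\label{eq:flat}
 \lim_{r\to0}D_t(x,r)=0\qquad\text{and}\qquad\sum_k\beta_t(x,2^{-k})^2<\infty.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: for a.e.\ $y$, the set $\{\tau\ge\tau(y)\}$ has positive upper density at $y$.} Otherwise there is a set $K$ of positive measure such that $|\{\tau\ge\tau(y)\}\cap B_{2r}(y)|<\frac14|B_r|$ for all $y\in K$ and $r<r_0$. Choose a ball $B'$ of radius $r<r_0$ with $|K\cap B'|>\frac34|B'|$. Choose $y\in K\cap B'$ such that $\tau(y)$ is at most a median of $\tau$ on $K\cap B'$. Then $|\{\tau\ge\tau(y)\}\cap B'|\ge\frac38|B'|$, a contradiction.

\emph{Step 2: one blow-up is a half-space solution.} Put $U_r=u_{t,x,r}/c(y)$. By Lemma~\ref{lem:growth} and \eqref{eq:grad}, this family is bounded in $H^1_{\rm loc}$ as $r\to0$. By Lemma~\ref{lem:comp} and (O1) it is precompact there, and every limit $U_0$ solves $\Delta U_0=\ind_{\{U_0>0\}}$ in $\R^d$. By Lemma~\ref{lem:growth}, $\fint_{B_R}U_0$ is comparable to $R^2$ for all $R$. So $0$ is a free boundary point of $U_0$.

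Along the radii provided by Step 1 we obtain a limit whose zero set has positive measure. That set is convex by (O2), so it has positive density at $0$. The set of limits is closed and invariant under quadratic rescaling. By (O2) again, it contains a half-space solution.

\emph{Step 3: all blow-ups are half-space solutions.} Let $\omega(r)$ be the distance in $H^1(B_1)$ from $U_r$ to the half-space solutions. Let $\eps\le\eps_0$. If a limit $U_0$ is at distance at most $\eps$, then Lemma~\ref{lem:classical} with $z=0$ shows that its rescaling by a factor $\theta'\le\frac12$ is at distance at most $C\theta'\eps$. Fix $\theta$ with $C\theta\le\frac12$. By compactness, for all small $r$,
\[
 \omega(r)\le\eps\quad\Longrightarrow\quad\omega(\theta'r)\le\eps\ \text{ for all }\theta'\in[\theta^2,\theta].
\]
Since $\liminf_{r\to0}\omega(r)=0$ by Step 2, we conclude that $\omega(r)\to0$.

Suppose now that $U_{r_j}\to\frac12(\xi\cdot e)_+^2$. Then the measure of $\{U_{r_j}=0\}\cap\{\xi\cdot e>0\}\cap B_1$ tends to zero. For the other side, test the rescaled equation \eqref{eq:u} with a non-negative function supported in $\{\xi\cdot e<0\}\cap B_1$. The contributions of $\Delta u_t$ and $\dv N$ tend to zero. By \eqref{eq:coerc}, so does the measure of $\{U_{r_j}>0\}\cap\{\xi\cdot e<0\}\cap B_1$. Hence $D_t(x,r)\to0$.

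\emph{Step 4: summability.} Let $v$ be given by Lemma~\ref{lem:comp}. For small $r$, Step 3 shows that $v(x+r\,\cdot)/(c_rr^2)$ satisfies the hypothesis of (O3), and that $v$ has a free boundary point $z$ with $|z-x|=o(r)$. Lemma~\ref{lem:classical} gives a profile $\Pi$ with
\[
 |\nabla v(\xi)-\Pi(\xi)|\le C\big(\beta_t(x,r)+\eta(r)\big)\frac{|\xi-z|^2}{r}\qquad\text{in }B_{r/2}(x).
\]
For fixed $\theta\le\frac12$ and small $r$, it follows that
\[
 \beta_t(x,\theta r)\le C\theta\,\beta_t(x,r)+C_\theta\,\eta(r).
\]
Choose $\theta$ with $C\theta\le\frac12$. Then $\beta_t(x,\theta^k)$ is square summable. By \eqref{eq:mono}, so is $\beta_t(x,2^{-k})$.
\end{proof}

\section{The Free Boundary Measure}\label{sec:rect}
Since $P=0$ a.e.\ on $\{t\le\tau(y)\}$, for a.e.\ $t$ we have
\begin{equation}\label{eq:Z}
 p(\cdot,t)=0\quad\text{a.e.\ on }Z:=\{u_t=0\}.
\end{equation}
In this section we fix such a time, at which Lemma~\ref{lem:mu} also holds, and write $p=p(\cdot,t)$. Let $F_t$ be the Borel set of points $x\in X_t(B)$ which satisfy \eqref{eq:flat}.

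We recall the parametrisation theorem of David and Toro, in the case we need. Let $r_k=10^{-k}$. For hyperplanes $L,L'$ put
\[
 d_{x,r}(L,L')=\frac1r\max\Big\{\sup_{L\cap B_r(x)}\dist(\cdot,L'),\ \sup_{L'\cap B_r(x)}\dist(\cdot,L)\Big\}.
\]

\begin{theorem}[{\cite[Theorems 2.15 and 2.23, and Sections 4--6]{DT}}]\label{thm:DT}
Let $\eps$ be small, depending on $d$. For $k\ge0$, let $\{x_{j,k}\}_j$ be $r_k$-separated points, and let $L_{j,k}\ni x_{j,k}$ be hyperplanes. Suppose that generation $0$ has a single point, with plane $L_0$, and that each $x_{j,k+1}$ lies in some $B_{2r_k}(x_{i,k})$. Suppose also that
\begin{align*}
 d_{x_{j,k},100r_k}(L_{i,k},L_{j,k})&\le\eps&&\text{if }|x_{i,k}-x_{j,k}|\le100r_k,\\
 d_{x_{i,k},20r_k}(L_{i,k},L_{j,k+1})&\le\eps&&\text{if }|x_{i,k}-x_{j,k+1}|\le2r_k.
\end{align*}
Then there are maps $g_k$ with $|g_{k+1}-g_k|\le10r_k$, converging on $L_0$ to a homeomorphism $g$ of $\R^d$, with the following properties. The surface $\Sigma=g(L_0)$ contains all limits of points $x_{j,k}$ with $k\to\infty$. The set $\Sigma\cap B_{10r_k}(x_{j,k})$ lies within $C\eps r_k$ of $L_{j,k}$. Finally, define
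\[
 \eps_k'(z)=\sup\big\{d_{x_{i,l},100r_l}(L_{j,k},L_{i,l}):\ l\in\{k-1,k\},\ z\in B_{10r_k}(x_{j,k})\cap B_{11r_l}(x_{i,l})\big\},
\]
with $\sup\emptyset=0$. If $\sum_k\eps_k'(g_k(z))^2$ is bounded for $z\in L_0$, then $g$ is bi-Lipschitz.
\end{theorem}

\begin{lemma}[A bi-Lipschitz surface through the front]\label{lem:surface}
Let $K\subset F_t$ be a compact set on which the limit and the series in \eqref{eq:flat} converge uniformly. Let $x_0\in K$. For small $R$, the set $K'=K\cap\overline{B_{R/2}(x_0)}$ is contained in the image $\Sigma$ of a hyperplane under a bi-Lipschitz map of $\R^d$. Moreover,
\begin{equation}\label{eq:thick}
 |Z\cap B_{\rho/2}(x)|\ge\tfrac14|B_{\rho/2}|\qquad\text{if }x\in\Sigma\text{ and }\dist(x,K')\le\rho\le2R.
\end{equation}
\end{lemma}
\begin{proof}
We first note that a profile determines its parameters stably. Let $\Pi_1$ have $\lambda_1\in[\kappa/4,2]$ and $|l_1|\le\frac12$, and let $\Pi_2$ be any profile with $\|\Pi_1-\Pi_2\|_{L^2(B_1)}$ small. Then
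\begin{equation}\label{eq:param}
 |\lambda_1-\lambda_2|+|e_1-e_2|+|l_1-l_2|\le C\|\Pi_1-\Pi_2\|_{L^2(B_1)}.
\end{equation}
Indeed, $|\Pi_1|\ge C^{-1}$ on a ball of radius $\frac18$ in $B_1$. So $\Pi_2\ne0$ on half of that ball, and $e_1\cdot e_2>0$. On this half-ball both fields are affine. The equivalence of norms on affine maps gives \eqref{eq:param}.

Fix a small $\eps$. Choose $R$ so small that $D_t(x,r)\le\eps^2$ for all $x\in K$ and $r\le10^7R$. Rescale quadratically so that $2R=1$, and put $R_k=10^4r_k$. Let $\{\tilde x_{j,k}\}_j$ be a maximal $\frac32r_k$-separated subset of $K'$. For $k=0$ it is a single point. Choose a profile $\Pi_{j,k}$ which attains $\beta_t(\tilde x_{j,k},R_k)$ up to an error $\eps^2r_k$. Let $L_{j,k}$ be its plane, and let $x_{j,k}$ be the projection of $\tilde x_{j,k}$ onto $L_{j,k}$.

By \eqref{eq:param}, the parameters of $\Pi_{j,k}$ at scale $R_k$ are within $C\eps^2$ of those of the minimiser in $D_t(\tilde x_{j,k},R_k)$. In particular $|x_{j,k}-\tilde x_{j,k}|\le\eps r_k$. This gives the conditions on the points in Theorem~\ref{thm:DT}.

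Suppose that $l\in\{k-1,k\}$ and $|x_{j,k}-x_{i,l}|\le100r_l$. Then $\Pi_{j,k}$ and $\Pi_{i,l}$ both approximate $\nabla u_t$ on $B_{R_k/2}(\tilde x_{j,k})$. By \eqref{eq:param}, the distances between their planes which appear in Theorem~\ref{thm:DT} are at most
\begin{equation}\label{eq:planes}
 C\big(\beta_t(\tilde x_{j,k},R_k)+\beta_t(\tilde x_{i,l},R_l)+\eps^2r_k\big)\le\eps.
\end{equation}
So the theorem applies, and $K'\subset\Sigma$.

Let $z\in L_0$, and suppose that $\eps'_{k_0}(g_{k_0}(z))\ne0$. Then some $x\in K'$ lies within $11r_{k_0}$ of $g_{k_0}(z)$, and hence within $23r_k$ of $g_k(z)$ for all $k\le k_0$. By \eqref{eq:planes} and \eqref{eq:mono},
\[
 \eps_k'(g_k(z))\le C\big(\beta_t(x,100R_k)+r_k\big)\qquad\text{for }k\le k_0.
\]
The sum of the squares is bounded independently of $z$ and $k_0$. Thus $g$ is bi-Lipschitz.

Finally, let $x$ and $\rho$ be as in \eqref{eq:thick}, and choose $k$ with $r_{k+1}<\rho\le r_k$. The point $x$ is within $3r_k$ of some $x_{j,k}$, and so within $C\eps r_k$ of $L_{j,k}$. Since $D_t(\tilde x_{j,k},R_k)\le\eps^2$, one side of $L_{j,k}$ in $B_{R_k}(\tilde x_{j,k})$ is contained in $Z$, up to a set of measure $C\eps^2r_k^d$. This proves \eqref{eq:thick}.
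\end{proof}

We also use the theorem of David and Jerison \cite{DJ}: in a non-tangentially accessible domain with Ahlfors regular boundary, harmonic measure and surface measure are mutually absolutely continuous. It applies to the image of a half-ball under a bi-Lipschitz map of $\R^d$.

The next proof follows the idea of \cite{Wu,AAM}. Since $p$ vanishes only almost everywhere on the measurable set $Z$, we replace the boundary condition used there by an absorbing potential.

\begin{lemma}[Absolute continuity]\label{lem:ac}
In the setting of Lemma~\ref{lem:surface}, let $K_0\subset K'$ be compact with $\Hd(K_0)=0$. Then $\mu_t(K_0)=0$.
\end{lemma}
\begin{proof}
Put $B'=B_R(x_0)$, $\varrho=\dist(\cdot,K_0)$, $W=\varrho^{-2}\ind_Z$ and $W_j=W\ind_{\{\varrho\ge1/j\}}$. For large $j$, let $\phi_j$ minimise $\int|\nabla\phi|^2+W_j\phi^2$ among $\phi\in H_0^1(B')$ with $\phi\ge1$ on $\{\varrho<1/j\}$. Then $0\le\phi_j\le1$ and
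\begin{equation}\label{eq:super}
 -\Delta\phi_j+W_j\phi_j\ge0\qquad\text{in }B',
\end{equation}
with equality in $\{\varrho>1/j\}$. A subsequence converges in $C^1_{\rm loc}(\overline{B'}\setminus K_0)$ to a function $\phi$. Extended by zero, it satisfies $\Delta\phi\ge W\phi\ge0$ in $\R^d\setminus K_0$. We claim that $\Lambda:=\sup\phi$ is zero.

Let $x\in(\Sigma\cap B')\setminus K_0$ and $\rho=\varrho(x)$. Put $I=\fint_{B_{\rho/2}(x)}\phi\ind_Z$. Green's formula in $B_\rho(x)$ gives $\phi(x)+c_dI\le\Lambda$, with $c_d>0$. The mean value inequality and \eqref{eq:thick} give $\phi(x)\le\frac34\Lambda+I$. Eliminating $I$, we find
\[
 \phi\le\theta\Lambda\quad\text{on }\Sigma\setminus K_0,\qquad\theta=\frac{1+3c_d/4}{1+c_d}<1.
\]
Take a large ball centred on $L_0$ whose image under $g$ contains $\overline{B'}$. Let $\Omega^\pm$ be the images of its two halves. By \cite{DJ}, $K_0$ has zero harmonic measure in each of them. The function $\phi$ is bounded and subharmonic in $\Omega^\pm$, and it is at most $\theta\Lambda$ on $\partial\Omega^\pm\setminus K_0$. Hence $\Lambda\le\theta\Lambda$, which proves the claim.

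Now take $0\le\chi\in C_c^\infty(B')$ with $\chi=1$ near $K_0$. Since $0\le\mu_t\le\Delta p+C$,
\begin{align*}
 \mu_t(K_0)&\le-\int\nabla p\cdot\nabla(\chi\phi_j)+C\int\chi\phi_j\\
 &=-\int\nabla(\chi p)\cdot\nabla\phi_j+\int(p\nabla\phi_j-\phi_j\nabla p)\cdot\nabla\chi+C\int\chi\phi_j.
\end{align*}
By \eqref{eq:super}, the first term is at most $\int W_j\phi_j\chi p$, which is zero by \eqref{eq:Z}. The other terms tend to zero because $\phi=0$.
\end{proof}

\begin{proposition}[The slope of the pressure]\label{prop:slope}
The measure $\mu_t\res F_t$ is absolutely continuous with respect to $\Hd$. For $\mu_t$-a.e.\ $x\in F_t$ there are $q\in(0,\infty)$ and a unit vector $\nu$ such that \eqref{eq:bup} holds and, as $r\to0$,
\begin{equation}\label{eq:tangent}
 r^{1-d}\mu_t(x+r\,\cdot)\rightharpoonup q\,\Hd\res\nu^\perp,\qquad\ind_{\{u_t>0\}}(x+r\,\cdot)\to\ind_{\{\xi\cdot\nu<0\}}\quad\text{in }L^1_{\rm loc}.
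\end{equation}
\end{proposition}
\begin{proof}
By Egorov's theorem, $\mu_t$-almost all of $F_t$ is covered by countably many sets $K'$ as in Lemma~\ref{lem:surface}. So $\mu_t\res F_t$ is concentrated on a countably $(d-1)$-rectifiable set. By Lemma~\ref{lem:ac} and inner regularity, it is absolutely continuous with respect to $\Hd$. The first limit in \eqref{eq:tangent} therefore exists at $\mu_t$-a.e.\ $x\in F_t$, by \cite[Theorem 2.83]{AFP} and the Besicovitch differentiation theorem. So far $\nu$ is defined up to sign.

Fix such a point, and let $e_r$ be a minimising direction in $D_t(x,r)$. Since $D_t(x,r)\to0$, we have $|e_r-e_{r'}|\to0$ when $r\to0$ with $r'/r$ bounded above and below. Take any sequence $r\to0$ along which $e_r\to e$. Then the rescalings of $Z$ converge locally in measure to $\{\xi\cdot e<0\}$.

Put $p_r=r^{-1}p(x+r\,\cdot)$, so that $\Delta p_r\rightharpoonup q\,\Hd\res\nu^\perp$. On any ball $B_R$, write $p_r$ as the sum of a Green potential, bounded in $W^{1,1}$, and a non-negative harmonic function. By \eqref{eq:Z}, $p_r$ vanishes on a fixed fraction of $B_{R/2}$. By Harnack's inequality the harmonic parts are therefore locally bounded. So a subsequence converges in $L^1_{\rm loc}$ to some $p_0$ with
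\[
 \Delta p_0=q\,\Hd\res\nu^\perp,\qquad p_0=0\quad\text{on }\{\xi\cdot e<0\}.
\]
This forces $e=\pm\nu$. Then $p_0-q(\xi\cdot e)_+$ is harmonic and vanishes on a half-space, so it is zero. Since $e_r$ varies slowly and can accumulate only at $\pm\nu$, it converges. We choose the sign of $\nu$ so that $e_r\to-\nu$. This proves \eqref{eq:tangent}, and \eqref{eq:bup} in $L^1_{\rm loc}$.

Finally, $\Delta p_r\ge-Cr$. So the $p_r$ are locally uniformly bounded, and they converge in $L^2_{\rm loc}$. For $0\le\chi\in C_c^\infty$,
\[
 \int\chi|\nabla p_r|^2\le\frac12\int p_r^2\Delta\chi+Cr\int\chi p_r\longrightarrow\frac12\int p_0^2\Delta\chi=\int\chi|\nabla p_0|^2.
\]
Hence the convergence is strong in $H^1_{\rm loc}$.
\end{proof}

\section{Velocity of the Boundary}\label{sec:vel}
By \eqref{eq:push} and Propositions~\ref{prop:flat} and \ref{prop:slope}, the limits \eqref{eq:bup} and \eqref{eq:tangent} hold at $\Psi(y)$ for a.e.\ $y\in E$. It remains to relate different times. Below, $DX$ and $J$ are evaluated at $(y,\tau(y))$.

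\begin{lemma}[Differentiability of the arrival time]\label{lem:tau}
At a.e.\ $y\in E$, the function $\tau$ is approximately differentiable, and
\begin{equation}\label{eq:gradtau}
 DX^{-\top}\nabla\tau(y)=\frac{c(y)}{q}\,\nu,
\end{equation}
where $q$ and $\nu$ are evaluated at $\Psi(y)$.
\end{lemma}
\begin{proof}
By \eqref{eq:tangent}, for a.e.\ $y\in E$ the set $\{\tau<\tau(y)\}$ blows up at $y$ to the half-space with outer normal $\omega(y)=DX^\top\nu/|DX^\top\nu|$. Up to a null set, $E$ is a countable union of compact sets $K$ of small diameter, on each of which this convergence is uniform and $\omega$ is close to a constant unit vector $\omega_0$.

Let $y\ne y'$ be points of such a set $K$, with $y'-y$ in the cone $\mathcal C=\{z:z\cdot\omega_0\ge|z|/2\}$. Consider the ball of radius $|y'-y|/8$ about their midpoint. On most of it $\tau\ge\tau(y)$, and on most of it $\tau<\tau(y')$. Hence $\tau(y)<\tau(y')$. So $\tau$ agrees on $K$ with the function
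\[
 z\mapsto\sup\big(\{0\}\cup\{\tau(y):y\in K,\ z-y\in\mathcal C\}\big),
\]
which is monotone in every direction of $\mathcal C$. By Lebesgue's theorem, this function has partial derivatives a.e.\ in $d$ independent directions. It is therefore approximately differentiable a.e.\ \cite[3.1.4]{Fe}.

By \cite[3.1.8 and 3.1.16]{Fe}, after removing a null set we may assume that $E$ is a countable union of compact sets, on each of which $\tau$ and $\nabla\tau$ agree with a $C^1$ function and its gradient. Let $E_0=E\cap\{\nabla\tau=0\}$. The coarea formula gives $\Hd(E_0\cap\{\tau=t\})=0$ for a.e.\ $t$. By the absolute continuity in Proposition~\ref{prop:slope}, $\mu(\Psi(E_0))=0$. Hence $|E_0|=0$ by \eqref{eq:push}, and we discard $E_0$. Now $\omega=\nabla\tau/|\nabla\tau|$, so $k:=DX^{-\top}\nabla\tau$ is a positive multiple of $\nu$.

The tangential Jacobian of $X_t$ on $E\cap\{\tau=t\}$ is $J|k|/|\nabla\tau|$. By \eqref{eq:push} and the coarea and area formulas, for Borel $\psi\ge0$,
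\begin{equation}\label{eq:coarea}
 \int_{\Psi(E)}\psi\,d\mu=\int\!\!\int_{E\cap\{\tau=t\}}(\psi\circ\Psi)\frac{cJ}{|\nabla\tau|}\,d\Hd\,dt=\int\!\!\int_{X_t(E\cap\{\tau=t\})}\psi\,\frac{c}{|k|}\,d\Hd\,dt.
\end{equation}
Comparing with the density in \eqref{eq:tangent} gives $q=c/|k|$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:null}, for a.e.\ $y\in E$ the time $t=\tau(y)$ is a Lebesgue point of $s\mapsto b(\cdot,s)$, with values in the continuous functions on a large closed ball. Let $x=X_t(y)$. The bi-Lipschitz map $(z,s)\mapsto(X_s(z),s)$ is then differentiable at $(y,t)$, with differential
\[
 (z,s)\mapsto\big(DX\,z+b(x,t)s,\ s\big).
\]
We have $1-n\circ X=\zeta/J$. By \eqref{eq:before}, Lemma~\ref{lem:tau} and the choice of $y$ as a Lebesgue point of $h$ and $J$,
\[
 (\zeta/J)(y+rz,t+rs)\to c(y)\ind_{\{s<\nabla\tau(y)\cdot z\}}\qquad\text{in }L^1_{\rm loc}.
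\]
Changing variables and using \eqref{eq:gradtau}, we obtain
\[
 1-n(x+r\xi,t+rs)\to c(y)\ind_{\{\xi\cdot\nu>Vs\}},\qquad V=b(x,t)\cdot\nu+\frac{q}{c(y)}.
\]
This is \eqref{eq:bun} and \eqref{eq:darcy}, with $n^E=1-c(y)$.

Replace each of the countably many sets $E$ by a $\sigma$-compact subset of full measure on which all the preceding conclusions hold. Let $\Gamma$ be the union of their images $\Psi(E)$. On each of countably many pieces, $\tau$ is the restriction of a $C^1$ function with non-zero gradient. So $\Gamma$ and its slices are countably rectifiable, and (i) holds. The measure $\mu$ is concentrated on $\Gamma$, and $q$ is determined by \eqref{eq:bup} independently of the box. Thus \eqref{eq:coarea} gives (ii).

For (iii), fix $t$ such that \eqref{eq:rep} holds. Since $\mu_t(U\setminus\Gamma_t)=0$, we have $\mu_t(B_r(x))=o(r^{d-1})$ for $\Hd$-a.e.\ $x\notin\Gamma_t$ \cite[Theorem 2.56]{AFP}. If also $p(x,t)=0$, then
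\[
 \fint_{\partial B_r(x)}p=\int_0^r\frac{\Delta p(B_\rho(x))}{\Hd(\partial B_\rho)}\,d\rho=o(r).
\]
Since $p\ge0$ and $\Delta p\ge-C$, the mean value inequality gives $\sup_{B_{r/2}(x)}p=o(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Substituting \eqref{eq:rep} and \eqref{eq:darcy} into \eqref{eq:limit} gives \eqref{eq:dens}. The remaining statements are \eqref{eq:zeta} and Proposition~\ref{prop:jumps}, written for $n\circ X=1-\zeta/J$. By construction, along almost every trajectory the saturation times are exactly the times at which it meets $\Gamma$.
\end{proof}

\section{The Tumour Model and Patches}\label{sec:patch}
The geometric conditions \eqref{eq:darcy}, \eqref{eq:rep} and \eqref{eq:dens} imply the equation in \eqref{eq:limit} by substitution. So the geometric and distributional formulations are equivalent. The existence and uniqueness theorems for \eqref{eq:limit} in \cite{DS,Ig1,Ig2} therefore apply to the geometric problem, whenever the drift is Lipschitz and the source is bounded.

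\begin{corollary}[The incompressible limit]\label{cor:DS}
Let $(n_\infty,p_\infty)$ be the limit of \eqref{eq:pme} under the hypotheses of \cite{DS}. Then Theorems~\ref{thm:main} and \ref{thm:density} hold for it. Writing $|\nabla p_\infty|$ for the slope $q$, we have for a.e.\ $t$
\[
 \Delta p_\infty+\big(\Delta\Phi+G(p_\infty)\big)\ind_{\{p_\infty>0\}}=|\nabla p_\infty|\,\Hd\res\Gamma_t,\qquad V=\frac{|\nabla p_\infty|}{1-n^E}-\nabla\Phi\cdot\nu\quad\text{on }\Gamma_t.
\]
If $n_\infty$ is a patch, that is, if it takes only the values $0$ and $1$, then $n^E=0$ on $\Gamma$.
\end{corollary}
\begin{proof}
In \cite{DS}, $\nabla\Phi$ and $D^2\Phi$ are locally bounded. The limit is bounded and compactly supported on bounded time intervals, and $\nabla p_\infty\in L^2$. Cutting off $\Phi$ away from the support gives \eqref{A1}, \eqref{A2} and \eqref{A3}. The last claim follows from \eqref{eq:bun}.
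\end{proof}

It is shown in \cite[Section 6]{DS} that a Lipschitz domain which moves by Darcy's law gives a weak solution. Corollary~\ref{cor:DS} is the converse, with no assumption on the boundary.

\begin{remark}[Limits of the result]\label{rem:sharp}
(a) The part of $\partial\{p>0\}$ where the slope vanishes can be arbitrary. Let $\Omega$ be any bounded open set, and let $\varrho$ be the regularised distance to its complement \cite[Chapter VI]{St}. Then $p=\varrho^2$ belongs to $W^{2,\infty}$. With $n=\ind_\Omega$, $b=0$ and $f=-\Delta p$, it is a stationary solution of \eqref{eq:limit}.

(b) The advancing front need not be $C^1$, even when it is planar. Let $U=\{x_1>0\}$ and $b=f=0$. Let $n^0(x_1)$ be any measurable function with values in $[0,\frac12]$, and define $l(t)$ by $\int_1^{l(t)}(1-n^0)=t$. Put $p=(l(t)-x_1)_+$. Let $n=1$ for $x_1<l(t)$, and $n=n^0$ otherwise. This solves \eqref{eq:limit}, and $l$ can be any Lipschitz function with $l(0)=1$ and $1\le l'\le2$. So the speed exists only almost everywhere in general, and $n$ need not have bounded variation.
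\end{remark}

\end{document}
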